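\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Anabolic Persuasion: A Simple Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eliaz and Spiegler (2021) found the highest capacity that a trainer with a
limited budget can sustain in an agent who adjusts by at most one unit per
period. This note gives a simpler proof of their characterization, for both
myopic and patient agents. In the patient case, the upper bound follows from
one deviation and its attainment from one comparison of conditional means.
The proof needs no information about the shape of the agent's optimal policy.
It covers every Markov best-reply and gives explicit thresholds for the
discount factor.
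\end{abstract}

\section{Introduction}

Inventory theory has an old answer to the question of how much capacity to
hold against uncertain demand. If a unit costs $c$ to keep and saves $1$ when
it is needed, then it is worth keeping when it is needed with probability at
least $c$. This is the marginal reasoning of the newsvendor problem (see
Arrow et al. (1951)).

This note applies that reasoning to the training model of Eliaz and Spiegler
(2021), henceforth ES. In their model a trainer designs a Markov process of
challenges, with a budget $\mu$ for their average size. An agent pays $c$ per
unit of muscle mass and $1$ per unit of unmet challenge, and can move his
mass by at most one unit per period. The trainer wants the lowest mass that
occurs in the long run to be high. ES show that the best he can achieve is
$2\mu-1$ against a myopic agent and $\mu/c-1$ against a patient one, and that
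two states suffice in both cases.\footnote{Later versions of the paper, which
emphasize organizations, are Eliaz and Spiegler (2022, 2023). Comparisons in
this note are with the 2021 text, which contains the only proof I know. I
have not seen the proofs in the later versions.}

The main result is the one for the patient agent. To obtain the upper bound,
ES combine two deviations into a bound on average mass, which they then round
down. To show that it is attained, they study the structure of a best-reply.
They exclude a constant mass, show that the recurrent masses form an
interval, shrink the interval to two points by a revealed-preference case
analysis, and finally optimize the location of the two points.

Neither the bound on average mass nor the structural analysis is needed. For
the upper bound, I ask directly how much budget it takes to keep the agent at
or above a given level, and one deviation gives the answer. For attainment, I
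measure the agent's shortfall from the path that the trainer intends. Under
the optimal program, sluggishness alone makes this shortfall at least as
large, on average, in training periods as in rest periods. The missing units
are therefore needed often enough to pay for their upkeep, so a best-reply
has none missing. In the myopic case, a direct budget calculation likewise
replaces ES's matching of periods along an ergodic sample path.

The model, the two propositions and the optimal programs are due to ES. So
are the ideas of balancing upward against downward moves and of shifting the
agent's path down by one unit, which I use in modified form. The short
attainment argument for the myopic agent is essentially theirs, and is
included for completeness. Lemma \ref{lem} is an elementary quantitative
instance of the familiar link between discounted and average optimality
(Blackwell (1962)), a link that ES use informally. None of their results is
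assumed.

\section{The Model}

The trainer chooses a \textit{program} $(P,f)$. Here $P$ is a Markov chain on
a finite set $S$ with a unique invariant distribution $\lambda_P$, and $f$
maps $S$ to the non-negative integers. The challenge in period $t\geq1$ is
$d_t=f(s_t)$. The program is \textit{within budget} if
\[
\sum_{s\in S}\lambda_P(s)f(s)\leq\mu+\varepsilon ,
\]
for a given positive integer $\mu$ and a small tolerance $\varepsilon>0$.

The agent knows the program and starts with a non-negative integer mass
$m_0$. After seeing $s_t$, he picks an integer $m_t\geq0$ with
$|m_t-m_{t-1}|\leq1$. His choices do not affect the chain. He minimizes the
expectation of $\sum_{t\geq1}\delta^{t-1}\ell(m_t,d_t)$, where
$\delta\in[0,1)$ and
\[
\ell(m,d)=cm+(d-m)^+ ,\qquad 0<c<1 .
\]
A \textit{best-reply} is a strategy that is Markov in the extended state
$(s_t,m_{t-1})$ and optimal, among all strategies, from every such state. The
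trainer maximizes the \textit{minimal long-run mass}, which is the smallest
mass in the support of the invariant distribution of the extended state. ES
require this distribution to be unique. The upper bounds below hold for every
invariant distribution, and uniqueness is proved for the optimal
programs.\medskip

\noindent\textit{Long-run behavior}

\noindent Call a sequence of integers \textit{sluggish} if consecutive terms
differ by at most one. The termwise maximum and minimum of two sluggish
sequences are sluggish.

Let $D=\max f$. Capping $m_t$ at $\max\{D,m_0-t\}$ keeps the path sluggish,
leaves $(d_t-m_t)^+$ unchanged, and saves upkeep whenever the cap binds. So
the agent descends while his mass is above $D$, and never rises above $D$.
What remains is a discounted decision problem with finitely many states and
actions, and every such problem has an optimal Markov strategy (Blackwell
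(1962)). Thus best-replies exist. Each has an invariant distribution, and
every invariant distribution is supported on masses at most $D$.

Given a best-reply and one of its invariant distributions, draw $(s_1,m_0)$
from that distribution. The process $(s_t,m_{t-1},m_t)$ is then stationary.
The symbols $\E$ and $\Pr$ refer to this process, and I omit time subscripts
when all variables have the same date. The budget constraint reads
$\E d\leq\mu+\varepsilon$.\medskip

\noindent\textit{Two-state programs}

\noindent For a positive integer $n$ and $\alpha,\beta\in(0,1]$, the program
$\Pi(n,\alpha,\beta)$ has a rest state $L$ with $f(L)=0$ and a training state
$H$ with $f(H)=n$. It moves from $L$ to $H$ with probability $\alpha$, and
from $H$ to $L$ with probability $\beta$. The invariant probability of $H$ is
$q=\alpha/(\alpha+\beta)$, so $\E d=qn$.

Say that a best-reply \textit{tracks} this program if, under each of its
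invariant distributions,
\[
m_t=n-1+\one[s_t=H]\quad\text{almost surely.}
\]
In that case $(s_2,m_1)$ is a fixed function of $(s_1,s_2)$, whose law is
determined by $P$. The invariant distribution is therefore unique. It gives
probability $q$ to mass $n$ and $1-q$ to mass $n-1$.

\section{A Myopic Agent}

The case $\delta=0$ shows the budget calculation in its simplest form.

\begin{proposition}[ES]\label{myopic}
Let $\delta=0$, $\varepsilon<\frac12$ and $n=2\mu$.\medskip

\noindent(i) Under any program within budget, the minimal long-run mass is at
most $n-1$.\medskip

\noindent(ii) For $\beta<1$ close enough to $1$, the program $\Pi(n,1,\beta)$
is within budget and the best-reply tracks it. Hence the bound is attained,
and the probabilities of the masses $n$ and $n-1$ both tend to $\frac12$ as
$\beta\to1$.
\end{proposition}

For fixed $d$, the cost $\ell(m,d)$ strictly falls until $m=d$ and strictly
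rises afterwards. A myopic agent therefore takes one step toward $d_t$, and
stays put only if $m_{t-1}=d_t$. So the trainer must pay for every period in
which the agent stays put, and for half of those in which he moves.\medskip

\noindent\textbf{Proof of part $(i)$ of Proposition \ref{myopic}}

\noindent Suppose that $m\geq n$ almost surely, and let $a=\Pr(m_1=m_0)$.
Since $\E(m_1-m_0)=0$, an upward move has probability $(1-a)/2$. Staying put
requires $d_1\geq n$, and moving up requires $d_1\geq n+1$. As $n\geq\mu+1$,
\[
\E d\;\geq\;an+(1-a)\frac{n+1}{2}\;\geq\;\mu+\frac12 ,
\]
which exceeds the budget. $\square$\medskip

\noindent\textbf{Proof of part $(ii)$ of Proposition \ref{myopic}}

\noindent The average challenge $2\mu/(1+\beta)$ is within budget for $\beta$
near $1$. Since $\beta<1$, a run of $n$ consecutive $H$ states almost surely
occurs, and it takes any mass in $\{0,\dots,n\}$ to $n$. From then on the
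mass is $n$ at $H$ and $n-1$ at $L$, because $L$ never occurs twice in a row.
By stationarity, this holds at every date. $\blacksquare$

\section{A Patient Agent}

I now turn to the main result. As in ES, $\mu/c$ is taken to be an integer.

\begin{proposition}[ES]\label{patient}
Let $\varepsilon<c$ and $n=\mu/c$.\medskip

\noindent(i) Under any program within budget, the minimal long-run mass is at
most $n-1$ when $\delta$ is close enough to $1$.\medskip

\noindent(ii) Set $\alpha=1$ if $c\geq\frac12$ and $\beta=1$ if $c<\frac12$.
Choose the other transition probability so that $c<q\leq c+\varepsilon/n$.
Then $\Pi(n,\alpha,\beta)$ is within budget, and every best-reply tracks it
whenever $1-\delta^n<q-c$. Hence the bound is attained, and the probabilities
of the masses $n$ and $n-1$ tend to $c$ and $1-c$ as $q\downarrow c$.
\end{proposition}

Part $(i)$ repeats the calculation of Section 3 with $c$ in place of
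$\frac12$, because a patient agent keeps his last unit of mass only if he
needs it a fraction $c$ of the time. The threshold for $\delta$ in this part
can be chosen independently of the program (see Section 5.1).

Each part compares the best-reply with a single alternative path. The
following lemma accounts for the time it takes to join that path. A reader who
identifies patience with minimizing long-run average cost, as ES do in their
proofs, can skip its proof and set $\eta=0$.

\begin{lemma}\label{lem}
Let $x_t\in\{0,\dots,D\}$ be a fixed function of $(s_t,m_t)$, and suppose
that the sequence $(x_t)_{t\geq1}$ is almost surely sluggish. Then, with
$\eta=1-\delta^D$,
\[
\E[\ell(m,d)-\ell(x,d)]\;\leq\;\eta\,\E|m-x| .
\]
\end{lemma}

\noindent\textit{Proof.} Let $y_t=\min\{m_0+t,\max\{m_0-t,x_t\}\}$, the point
of $[m_0-t,m_0+t]$ nearest to $x_t$. This interval contains $m_t$, so $y_t$
lies between $m_t$ and $x_t$. Moreover, $y_t=x_t$ for $t>D$. The sequence
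$m_0,y_1,y_2,\dots$ is sluggish and uses no future information, so the agent
could follow it. By stationarity, optimality, and the fact that $\ell$ is
$1$-Lipschitz in mass,
\[
\E\ell(m,d)\leq(1-\delta)\sum_{t\geq1}\delta^{t-1}\E\ell(y_t,d_t)
\leq\E\ell(x,d)+(1-\delta^D)\,\E|m-x| .\quad\square
\]

\noindent\textbf{Proof of part $(i)$ of Proposition \ref{patient}}

\noindent Suppose that $m\geq n$ almost surely. Let the agent shed one unit,
except when $m_t=n\leq d_t$. The resulting path is
\[
x_t=\max\{m_t-1,\;n-1+\one[d_t\geq n]\},
\]
a maximum of two sluggish sequences. Put $a=\Pr(m=n\leq d)$ and
$b=\Pr(n<m\leq d)$. The change saves $c$ with probability $1-a$, and adds a
unit of unmet challenge with probability $b$. Lemma \ref{lem} thus gives
$c(1-a)-b\leq\eta$. Since $c(n+1)=\mu+c$ and $n\geq\mu+1$,
\begin{equation}\label{budget}
\begin{aligned}
\E d\;\geq\;an+b(n+1)\;&\geq\;an+(1-a)(\mu+c)-(n+1)\eta\\
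&\geq\;\mu+c-(n+1)\eta .
\end{aligned}
\end{equation}
This exceeds the budget once $(n+1)\eta<c-\varepsilon$. $\square$\medskip

\noindent\textbf{Proof of part $(ii)$ of Proposition \ref{patient}}

\noindent The program is within budget because $qn\leq\mu+\varepsilon$. Fix
any best-reply and any of its invariant distributions. Define the intended
path and the agent's shortfall from it by
\[
x_t=n-1+\one[s_t=H],\qquad z_t=(x_t-m_t)^+ .
\]

\noindent\textbf{Step 1: }$\E(z\mid H)\geq\E(z\mid L)$

\noindent When the state switches, $x$ moves by a full unit, which is as fast
as the agent can move. So $z$ cannot fall at a switch from $L$ to $H$, and
cannot rise at a switch from $H$ to $L$. Note also that $z_1$ and $s_2$ are
independent given $s_1$. If $\beta=1$, every $H$ is preceded by $L$, and so
\[
\E(z_2\mid s_2=H)\geq\E(z_1\mid s_1=L,\,s_2=H)=\E(z_1\mid s_1=L).
\]
If $\alpha=1$, every $L$ is preceded by $H$, and so
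\[
\E(z_2\mid s_2=L)\leq\E(z_1\mid s_1=H,\,s_2=L)=\E(z_1\mid s_1=H).
\]
By stationarity, either line is the claim. $\square$\medskip

\noindent\textbf{Step 2: }$m=x$ \textit{almost surely}

\noindent Since $d=x$ at $H$ and $d=0$ at $L$,
\[
\ell(m,d)-\ell(x,d)=c(m-x)^+-cz+z\,\one[s=H].
\]
By Step 1, the last term has expectation $q\,\E(z\mid H)\geq q\,\E z$. As
$q-c\leq\varepsilon<c$, it follows that
\[
\E[\ell(m,d)-\ell(x,d)]\;\geq\;c\,\E(m-x)^++(q-c)\,\E z\;\geq\;(q-c)\,\E|m-x| .
\]
By Lemma \ref{lem}, the left side is at most $\eta\,\E|m-x|$, where
$\eta=1-\delta^n<q-c$. Hence $\E|m-x|=0$, and the best-reply tracks the
program. $\blacksquare$

\section{Discussion}

The proofs are now complete. This section adds two remarks on their scope.

\subsection{The Order of Limits}

The proof of Proposition \ref{patient}$(i)$, like that of ES, fixes the
program before letting $\delta\to1$. The trainer gains nothing from choosing
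the program after $\delta$: the bound holds for all programs within budget as
soon as
\[
(1-\delta)(n+1)^2<c-\varepsilon .
\]

To see this, return to the proof of Lemma \ref{lem} with the path $x$ of part
$(i)$. Since $0\leq x_t\leq m_t\leq m_0+t$, we have $y_t=x_t$ for $t>m_0$.
Also, $|y_t-x_t|\leq1$ at all dates. So (\ref{budget}) holds with $\eta$
replaced by $\rho=\E(1-\delta^{m_0})$.

To bound $\rho$, consider the deviation to $(m_0-t)^+$. Because
$\E m_t=\E m_0$, it lowers expected upkeep in period $t$ by
$c\,\E\min\{m_0,t\}$. It raises the expected unmet challenge by at most
$\E d$. Optimality therefore requires
\[
\frac{c\rho}{1-\delta}
=c(1-\delta)\sum_{t\geq1}\delta^{t-1}\E\min\{m_0,t\}\leq\E d\leq c(n+1).
\]
Thus $(n+1)\rho\leq(1-\delta)(n+1)^2<c-\varepsilon$, and (\ref{budget}) again
exceeds the budget.

\subsection{Average Mass}

On the way to their propositions, ES also bound the average long-run mass.
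These bounds were not needed above, but they are easily recovered. For a
myopic agent, checking the three possible moves gives
\[
m_1^2-m_0^2+m_1+m_0\leq4d_1 ,
\]
and taking expectations yields $\E m\leq2\,\E d\leq2(\mu+\varepsilon)$.

For a patient agent with $m\geq1$ almost surely, apply Lemma \ref{lem} to
ES's two deviations. The path $x=m-1$ gives
$\Pr(d>0)\geq\Pr(d\geq m)\geq c-\eta$. The path $x=\min\{d,1\}$ then gives
\[
c\,\E m\leq\E\ell(m,d)\leq\E d-(1-c)(c-\eta)+\eta D .
\]
As $\delta\to1$ and $\varepsilon\to0$, this becomes their bound
$\E m\leq\mu/c-1+c$.

\section{Conclusion}

The ES characterization rests on two observations. First, to keep the agent
at mass $n$ or above, the trainer must spend essentially
$\min\{n,\theta(n+1)\}$ per period or more, where $\theta=\frac12$ for a
myopic agent and $\theta=c$ for a patient one. Second, when one of the two
states never repeats, a sluggish agent cannot concentrate his shortfall in
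the rest periods. A patient agent then has no shortfall at all, provided that
training occurs with frequency above $c$. These arguments do not settle the
case of intermediate discount factors, which ES pose as an open problem.

\begin{thebibliography}{9}

\bibitem{ahm} Arrow, K. J., T. Harris and J. Marschak (1951), ``Optimal
Inventory Policy,'' \textit{Econometrica} 19, 250--272.

\bibitem{b} Blackwell, D. (1962), ``Discrete Dynamic Programming,''
\textit{Annals of Mathematical Statistics} 33, 719--726.

\bibitem{es21} Eliaz, K. and R. Spiegler (2021), ``Anabolic Persuasion,''
arXiv:2105.08786.

\bibitem{es22} Eliaz, K. and R. Spiegler (2022), ``Training a Sluggish
System,'' CEPR Discussion Paper 16911.

\bibitem{es23} Eliaz, K. and R. Spiegler (2023), ``Capability Building in
Sluggish Organizations,'' \textit{Management Science} 69, 1703--1713.

\end{thebibliography}

\end{document}
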